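\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The cubic hyperbolic NLS on $\T^2$]{An elementary proof of sharp local well-posedness for the cubic hyperbolic NLS on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Y.~Wang proved that the cubic hyperbolic Schr\"odinger equation on $\T^2$ is analytically locally well-posed in $H^s$ for $s>1/2$, and that its solution map is not $C^3$ for $s<1/2$. We give a short, self-contained proof. The key step bounds a free wave in $L^4_tL^\infty_x$ using Parseval's identity, two applications of Cauchy--Schwarz, and a count of pairs of parallel lattice vectors.
\end{abstract}

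\maketitle

\section{Introduction}

Consider
\begin{equation}\label{nls}
(i\partial_t+\Box)u=|u|^2u,\qquad u(0)=\phi,\qquad \Box=\partial_{x_1}^2-\partial_{x_2}^2,
\end{equation}
on $\T^2$, where $\T=\R/2\pi\Z$ carries normalized measure. Any other square torus reduces to this one by scaling. Negative times follow from the symmetry $u(t)\mapsto\overline{u(-t)}$.

Write $S(t)=e^{it\Box}$. For $s\ge0$, a \emph{solution} on $I=[0,T]$ is a function $u\in C(I;H^s)\cap L^2(I;L^\infty)$ satisfying
\begin{equation}\label{duhamel}
u(t)=S(t)\phi-i\int_0^tS(t-r)\big(|u|^2u\big)(r)\,dr .
\end{equation}
The integral converges in $L^2(\T^2)$. Differentiability and analyticity are understood over $\R$.

\begin{theorem}
\textup{(a)} Let $s>1/2$. There is $c_s\in(0,1]$ such that, for $R>0$ and $T=c_s(1+R)^{-4}$, equation \eqref{nls} has a unique solution on $I=[0,T]$ whenever $\|\phi\|_{H^s}<R$. The map $\phi\mapsto u$ is analytic from this ball to $C(I;H^s)\cap L^4(I;L^\infty)$.

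\textup{(b)} Let $s<1/2$ and $t\ne0$. Let $\Phi$ map a neighborhood of $0$ in $H^s$ to $H^s$, with $\Phi(u(0))=u(t)$ for every global smooth solution $u$ starting in that neighborhood. Then $\Phi$ is not three times Fr\'echet differentiable at $0$. In particular, the solution map is not $C^3$, even for small data.
\end{theorem}

This is the main theorem of Wang \cite{W}. Section~\ref{remarks} checks that (a) also contains his formulation in Bourgain spaces.

\subsection*{Previous proofs and results}
The substantial part is (a). The direct proofs known to me are the following.

\begin{enumerate}
\item Wang \cite{W} proves a sharp $L^4_{t,x}$ estimate using the divisor bound. He deduces a bilinear estimate by Galilean invariance and almost orthogonality. He then quotes the $X^{s,b}$ argument of Burq, G\'erard and Tzvetkov \cite{BGT2}, which turns bilinear estimates into well-posedness.

\item Godet and Tzvetkov \cite{GT} prove sharp admissible Strichartz estimates. They combine the semiclassical dispersive estimate of \cite{BGT1} with Littlewood--Paley theory, the $TT^*$ argument, and summation over short time intervals. Well-posedness follows as in \cite{BGT1}, using Sobolev embedding and a fractional product estimate. I regard this as the simplest earlier route.

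\item Ba\c{s}ako\u{g}lu, Oh and Wang \cite{BOW} prove a counting estimate from a divisor bound in short intervals. They use it in $X^{s,b}$ spaces and in an infinite normal form expansion. They also treat Fourier--Lebesgue spaces and obtain unconditional uniqueness.
\end{enumerate}

On the negative side, Liu and Zheng \cite{LZ1} showed that $C^3$ regularity also fails at $s=1/2$. Shen and Wang \cite{SW} proved norm inflation for all $s\le1/2$ with $s\ne0$. Unconditional uniqueness and norm inflation go beyond Wang's theorem and are not reproved here.

\subsection*{What is new}
The contribution is the proof of (a). It quotes no result from dispersive PDE. It needs no divisor bound, kernel estimate, $TT^*$ argument, interpolation, square function, fractional Leibniz rule or $X^{s,b}$ estimate.

The main step is the proof of Lemma~\ref{linear}, which to my knowledge is new. In the $p$-th Fourier coefficient of $|S(t)f|^2$, the time frequency is an affine function of the summation variable. Its multiplicity is therefore bounded by the number of lattice points on a line segment. This number can be large for a given $p$, but its \emph{average} over $p$ is only logarithmic, and the average is all that an $L^\infty_x$ bound needs. I claim no novelty for the inequality itself, which can also be reached by major arc methods as in \cite{B,LZ2}.

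The other devices are known. Using Parseval's identity to reduce periodic estimates to counting is the method of Bourgain \cite{B}. Fourier coefficients of the density were studied for another purpose in \cite{AJM}. Placing a cubic term in $L^2_tH^s_x$ is the approach of Klainerman and Machedon \cite{KM}; see Herr and Sohinger \cite{HS} for elliptic two-dimensional tori and $s>1/2$. Lemma~\ref{transfer} is the usual transference argument, and the power series is that of Bejenaru and Tao \cite{BT}. Part (b) uses diagonal data as in \cite{W,GT} and the exact solutions used in \cite{SW}.

\subsection*{Notation}
For $n,p,q\in\Z^2$ put
\[
|n|=\max(|n_1|,|n_2|),\qquad \jb n=1+|n|,\qquad B(p,q)=p_1q_1-p_2q_2 .
\]
Then $S(t)e^{in\cdot x}=e^{in\cdot x-itB(n,n)}$. Let $J^s$ be the Fourier multiplier $\jb n^s$, and set $\|f\|_{H^s}=\|J^sf\|_{L^2}$. The group $S(t)$ is unitary on every $H^s$. In Sections~\ref{free} and~\ref{wp} we fix $s>1/2$, and implicit constants depend only on $s$.

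\section{Free waves}\label{free}

In this section all time norms are taken over $\T$.

\begin{lemma}\label{linear}
For $f\in H^s$ we have $\|S(t)f\|_{L^4_tL^\infty_x}\lesssim\|f\|_{H^s}$.
\end{lemma}

\begin{proof}
First let $f=\sum_n c_ne^{in\cdot x}$ with $c_n=0$ for $|n|>N$, where $N\ge1$ is an integer. Then
\[
|S(t)f|^2=\sum_{|p|\le2N}e^{ip\cdot x-itB(p,p)}\rho_p(t),
\qquad
\rho_p(t)=\sum_{|n|\le N}c_{n+p}\overline{c_n}\,e^{-2itB(p,n)} .
\]
Let
\[
m(p)=\#\{q\in\Z^2:\ |q|\le2N,\ B(p,q)=0\}.
\]
Each level set $\{n:|n|\le N,\ B(p,n)=k\}$ has at most $m(p)$ elements, as one sees by subtracting one element from all of them. By Parseval in $t$ and Cauchy--Schwarz,
\[
\|\rho_p\|_{L^2_t}^2=\sum_{k\in\Z}\Big|\sum_{n:\,B(p,n)=k}c_{n+p}\overline{c_n}\Big|^2
\le m(p)\sum_n|c_{n+p}|^2|c_n|^2 .
\]
Since $\sup_x|S(t)f|^2\le\sum_p|\rho_p(t)|$, Cauchy--Schwarz in $p$ gives
\begin{equation}\label{key}
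\|S(t)f\|_{L^4_tL^\infty_x}^2\le\sum_{|p|\le2N}\|\rho_p\|_{L^2_t}
\le\Big(\sum_{|p|\le2N}m(p)\Big)^{1/2}\|f\|_{L^2}^2 .
\end{equation}

The equation $B(p,q)=0$ says that $(p_1,p_2)$ and $(q_2,q_1)$ are linearly dependent. Both are then integer multiples of one vector $d\in\Z^2$ with $1\le|d|\le2N$. There are $8r$ vectors with $|d|=r$, and each has at most $1+4N/r\le6N/r$ multiples of norm at most $2N$. Hence
\[
\sum_{|p|\le2N}m(p)\le\sum_{r=1}^{2N}8r\Big(\frac{6N}{r}\Big)^2\lesssim N^2\log(2N).
\]
So \eqref{key} gives $\|S(t)f\|_{L^4_tL^\infty_x}\lesssim N^{1/2}(\log 2N)^{1/4}\|f\|_{L^2}$.

For general $f$, apply this to the pieces with frequencies $2^j\le\jb n<2^{j+1}$ and add:
\[
\|S(t)f\|_{L^4_tL^\infty_x}\lesssim\sum_{j\ge0}2^{j(1/2-s)}(1+j)^{1/4}\|f\|_{H^s}\lesssim\|f\|_{H^s}.\qedhere
\]
\end{proof}

\begin{lemma}\label{cubic}
If $f_1,f_2,f_3$ are trigonometric polynomials and $u_j=S(t)f_j$, then
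\[
\|u_1\overline{u_2}u_3\|_{L^2_tH^s_x}\lesssim\|f_1\|_{H^s}\|f_2\|_{H^s}\|f_3\|_{H^s}.
\]
\end{lemma}

\begin{proof}
By Parseval on $\T^3$, the left side is the $\ell^2$ norm in $(n,k)\in\Z^2\times\Z$ of
\[
\jb n^s\sum_{\substack{a-b+c=n\\ B(a,a)-B(b,b)+B(c,c)=k}}\widehat f_1(a)\,\overline{\widehat f_2(b)}\,\widehat f_3(c).
\]
Replacing each $\widehat f_j$ by $|\widehat f_j|$ does not decrease this norm and leaves the right side unchanged. So we may assume $\widehat f_j\ge0$. Insert $\jb n^s\le3^s(\jb a^s+\jb b^s+\jb c^s)$ and use Parseval again. The left side is then at most $3^s$ times the sum of the $L^2(\T^3)$ norms of
\[
(J^su_1)\,\overline{u_2}\,u_3,\qquad u_1\,\overline{J^su_2}\,u_3,\qquad u_1\,\overline{u_2}\,(J^su_3).
\]
In each product, the factor $J^su_j$ has $L^\infty_tL^2_x$ norm $\|f_j\|_{H^s}$. The other two factors are bounded in $L^4_tL^\infty_x$ by Lemma~\ref{linear}. H\"older's inequality finishes the proof.
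\end{proof}

\section{Well-posedness}\label{wp}

Let $I=[0,T]$ with $T\le1$. Let $Y$ be the space of functions
\[
u(t)=S(t)\Big(f+\int_0^tg(r)\,dr\Big),\qquad f\in H^s,\quad g\in L^1(I;H^s),
\]
with norm $\|u\|_Y=\|f\|_{H^s}+\|g\|_{L^1(I;H^s)}$. Since $u$ determines $f$ and $g$, this is a Banach space. It embeds continuously in $C(I;H^s)$.

\begin{lemma}\label{transfer}
For $u,u_1,u_2,u_3\in Y$ we have, uniformly in $T\le1$,
\[
\|u\|_{L^4(I;L^\infty)}\lesssim\|u\|_Y,\qquad
\|u_1\overline{u_2}u_3\|_{L^2(I;H^s)}\lesssim\|u_1\|_Y\|u_2\|_Y\|u_3\|_Y .
\]
\end{lemma}

\begin{proof}
First suppose that the functions have finitely many spatial frequencies. Set $g(r)=f$ for $-1\le r<0$. Then $u(t)=\int_{-1}^tS(t)g(r)\,dr$ and $\|u\|_Y=\int_{-1}^T\|g(r)\|_{H^s}\,dr$. With the same notation for $u_j$,
\begin{align*}
\|u(t)\|_{L^\infty}&\le\int_{-1}^T\|S(t)g(r)\|_{L^\infty}\,dr,\\
\|(u_1\overline{u_2}u_3)(t)\|_{H^s}&\le\int_{[-1,T]^3}
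\big\|S(t)g_1(r_1)\cdot\overline{S(t)g_2(r_2)}\cdot S(t)g_3(r_3)\big\|_{H^s}\,dr_1\,dr_2\,dr_3 .
\end{align*}
Take the $L^4(I)$ norm of the first line and the $L^2(I)$ norm of the second. Minkowski's inequality and Lemmas~\ref{linear} and~\ref{cubic} give the two bounds.

In general, the spatial Fourier truncations converge in $Y$. By the bounds just proved, they are Cauchy in $L^4(I;L^\infty)$ and their products are Cauchy in $L^2(I;H^s)$. An almost everywhere convergent subsequence identifies the limits.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
\emph{Existence and analyticity.} Define the real-trilinear map
\[
Q(u_1,u_2,u_3)(t)=-i\int_0^tS(t-r)(u_1\overline{u_2}u_3)(r)\,dr .
\]
By Cauchy--Schwarz in time and Lemma~\ref{transfer},
\[
\|Q(u_1,u_2,u_3)\|_Y=\|u_1\overline{u_2}u_3\|_{L^1(I;H^s)}\le\kappa\,\|u_1\|_Y\|u_2\|_Y\|u_3\|_Y,
\qquad\kappa=C_sT^{1/2}.
\]
Take $c_s=\min\{1,(8C_s)^{-2}\}$, so that $8\kappa R^2\le1$. Define bounded real $k$-linear maps $U_k:(H^s)^k\to Y$ by
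\[
U_1(\phi)=S(\cdot)\phi,\qquad
U_k=\sum_{\substack{a+b+c=k\\ a,b,c\ge1}}Q(U_a,U_b,U_c)\quad(k\ge2),
\]
where $U_a,U_b,U_c$ act on consecutive blocks of the $k$ arguments. The sums $\sigma_M=\sum_{k\le M}\|U_k\|R^k$ satisfy
\[
\sigma_1=R,\qquad \sigma_{M+1}\le R+\kappa\sigma_M^3 .
\]
By induction $\sigma_M\le2R$ for all $M$. Thus the power series
\[
u=\sum_{k\ge1}U_k(\phi,\dots,\phi)
\]
converges absolutely and defines an analytic map from $\{\|\phi\|_{H^s}<R\}$ to $Y$. Summing the recursion gives $u=S(\cdot)\phi+Q(u,u,u)$, which is \eqref{duhamel}. By Lemma~\ref{transfer}, $Y$ embeds continuously in $C(I;H^s)\cap L^4(I;L^\infty)$.

\emph{Uniqueness.} Let $u$ and $v$ be any two solutions with the same datum. From \eqref{duhamel} and the inequality $\big||u|^2u-|v|^2v\big|\le(|u|+|v|)^2|u-v|$ we get
\[
\|u(t)-v(t)\|_{L^2}\le\int_0^t\big(\|u(r)\|_{L^\infty}+\|v(r)\|_{L^\infty}\big)^2\|u(r)-v(r)\|_{L^2}\,dr .
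\]
The coefficient is integrable, so Gronwall's inequality gives $u=v$.
\end{proof}

\section{Ill-posedness}

\begin{proof}[Proof of \textup{(b)}]
Let $\phi$ be a trigonometric polynomial in $y=x_1+x_2$. Since $\Box$ annihilates functions of $y$, the function $\phi e^{-it|\phi|^2}$ is a global smooth solution of \eqref{nls}. Hence, for small real $\varepsilon$,
\[
\Phi(\varepsilon\phi)=\varepsilon\phi\,e^{-it\varepsilon^2|\phi|^2}.
\]
Suppose that $\Phi$ is three times differentiable at $0$. Differentiating in $\varepsilon$ gives $D^3\Phi(0)[\phi,\phi,\phi]=-6it|\phi|^2\phi$. So there is $K>0$, independent of $\phi$, such that
\begin{equation}\label{alg}
\big\||\phi|^2\phi\big\|_{H^s}\le K\|\phi\|_{H^s}^3 .
\end{equation}
Pairing with $\phi$ yields $\|\phi\|_{L^4}^4\le K\|\phi\|_{H^s}^3\|\phi\|_{H^{-s}}$.

Take $\phi=\sum_{k=N}^{2N}e^{iky}$. Then $\|\phi\|_{H^{\pm s}}\lesssim N^{1/2\pm s}$. For $|y|\le1/N$ we have $|\phi|\ge\sum_{j=0}^N\cos(jy)\ge N/2$, so $\|\phi\|_{L^4}^4\gtrsim N^3$. Therefore $N^3\lesssim KN^{2+2s}$ for all $N$, which is false when $s<1/2$.
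\end{proof}

This completes the proof of the theorem.

\section{Two remarks}\label{remarks}

\subsection*{Bourgain spaces}
Wang works in the spaces $X^{s,b}_T$. These consist of the restrictions to $I$ of functions $u$ with $S(-t)u\in H^b(\T;H^s)$. Part (a) gives analytic well-posedness in $X^{s,b}_T$ for every $b\in(1/2,1]$.

Indeed, by Lemma~\ref{transfer}, the map $S(-t)Q$ is bounded from $Y^3$ to $H^1(I;H^s)$. So $u=S(\cdot)\phi+Q(u,u,u)$ depends analytically on $\phi$ as an element of $X^{s,1}_T\subset X^{s,b}_T$. Conversely, every $u\in X^{s,b}_T$ can be written as
\[
u=\sum_{k\in\Z}e^{ikt}S(t)f_k,\qquad \sum_k(1+|k|)^{2b}\|f_k\|_{H^s}^2<\infty .
\]
Since $b>1/2$, we have $\sum_k\|f_k\|_{H^s}<\infty$. By Lemma~\ref{linear}, $u$ lies in $C(I;H^s)\cap L^4(I;L^\infty)$, so our uniqueness statement applies to it.

\subsection*{The endpoint}
Part (b) also holds at $s=1/2$, which recovers the result of \cite{LZ1}. Suppose that \eqref{alg} holds with $s=1/2$. Let $\phi$ be a real trigonometric polynomial in $y$ with $\|\phi\|_{H^{1/2}}\le K^{-1/2}$. By \eqref{alg}, $\phi^3$ satisfies the same bound. Iterating, we get $\|\phi^{3^j}\|_{L^2}\le K^{-1/2}$ for all $j$, which forces $\|\phi\|_{L^\infty}\le1$. By homogeneity,
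\[
\|\phi\|_{L^\infty}\le K^{1/2}\|\phi\|_{H^{1/2}}
\]
for every real trigonometric polynomial in $y$. This fails for $\phi=\sum_{k=1}^Nk^{-1}\cos(ky)$ with $N$ large, since the two norms are of order $\log N$ and $(\log N)^{1/2}$ respectively.

\end{document}
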